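\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1: }}{\hfill$\square$\par\medskip}

\def\O{\Omega}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\k{\kappa}
\def\ue{u^\eps}
\def\Dd{\mathcal{D}}
\def\Ee{\mathcal{E}}
\def\Cc{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{Oil-trapping as a vanishing capillarity limit:\\ a short proof by extension to the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-phase flow along a line made of two rocks, when the jump of capillary pressure between them opposes gravity. Canc\`es proved that, as capillary diffusion vanishes, the saturation converges to a solution which may carry a non-classical shock at the interface. We give a short proof of this theorem. The saturation in each rock, extended by a constant, satisfies Kruzhkov's inequalities on the whole line up to the viscous term and a point source of mass $O(\sqrt\eps)$. Only the classical theory of the Cauchy problem is then needed. The proof removes two hypotheses of the original theorem and gives the rate $\sqrt\eps$ for data of bounded variation.
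\end{abstract}

\section{Introduction}

Oil migrating through the subsoil can be stopped by a rock with a higher capillary pressure. This phenomenon, called oil-trapping, was analysed in \cite{BPvD03,vDMdN95}, and the underlying parabolic transmission problems were studied in \cite{BLS09,Can09,CGP09}. Canc\`es \cite{Can10} showed that trapping persists when capillary diffusion tends to zero inside each rock. Our purpose is to give a simpler proof of his theorem.

\medskip
The two rocks occupy $\O_1=(-\infty,0)$ and $\O_2=(0,\infty)$, time ranges over $\R_+=[0,\infty)$, and $q\ge0$ is the total flow rate. Rock $i$ is described by two functions on $[0,1]$:
\begin{itemize}
\item a Lipschitz flux $f_i$, with $f_i(0)=0$ and $f_i(1)=q$;
\item a $\Cc^1$ function $\varphi_i$, with $\varphi_i(0)=0$ and $\varphi_i'>0$ on $(0,1)$.
\end{itemize}
Let $M_i$ be a Lipschitz constant of $f_i$, let $M=\max(M_1,M_2)$, and let $L$ be a Lipschitz constant of both $\varphi_i$. As in \cite{Can10}, we assume:
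\begin{itemize}
\item[{\bf (H1)}] there is $u_i^\star\in[0,1)$ such that $f_i$ increases on $[0,u_i^\star]$, $f_i(u_i^\star)=q$, and $f_i>q$ on $(u_i^\star,1)$.
\end{itemize}
In particular $f_i\ge0$. If the capillary pressure in $\O_i$ is $P_i+\eps u$, with $0<\eps<P_2-P_1$, the oil saturation solves
\begin{equation}\label{Pe}\tag{$\mathcal P^\eps$}
\left\{\begin{array}{l}
\partial_t\ue+\partial_xF=0\quad\text{in }\R\times(0,\infty),\\[2pt]
F=f_i(\ue)-\eps\partial_x\varphi_i(\ue)\quad\text{in }\O_i\times(0,\infty),\\[2pt]
\ue(0^-,t)=1\ \text{ or }\ \ue(0^+,t)=0,\\[2pt]
\ue(\cdot,0)=u_0^\eps.
\end{array}\right.
\end{equation}
We call a measurable function \emph{large} if it takes its values in $[u_i^\star,1]$ for $x\in\O_i$, $i=1,2$. When $q=0$, every saturation is large. Set
$$
\overline u_1=1,\qquad \overline u_2=u_2^\star,\qquad\text{so that}\quad f_i(\overline u_i)=q.
$$
For large data, the limit problem is
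\begin{equation}\label{Plim}\tag{$\mathcal P_{\rm lim}$}
\partial_tu+\partial_xf_i(u)=0\ \text{ in }\O_i\times(0,\infty),\qquad
u=\overline u_i\ \text{ on }\partial\O_i,\qquad u(\cdot,0)=u_0.
\end{equation}
We write $a^\pm=\max(\pm a,0)$, $\sgn 0=0$, and $\Dd^+$ for nonnegative test functions. The entropy fluxes are
$$
\Phi_{i\pm}(u,\k)=\pm\mathbf 1_{\{\pm(u-\k)>0\}}\big(f_i(u)-f_i(\k)\big),\qquad \Phi_i=\Phi_{i+}+\Phi_{i-}.
$$
For an interval $\omega$ and a function $u$ with initial datum $u_0$, put
$$
\Ee^\pm_{i,\omega}(u,\k,\psi)=\int_{\R_+}\!\int_\omega\Big((u-\k)^\pm\partial_t\psi+\Phi_{i\pm}(u,\k)\partial_x\psi\Big)dxdt+\int_\omega(u_0-\k)^\pm\psi(\cdot,0)\,dx.
$$

\begin{definition}[solution to \eqref{Plim}, \cite{Can10}]\label{def:lim}
A large function $u$ on $\R\times\R_+$ solves \eqref{Plim} if, for $i=1,2$, both signs, all $\k\in[0,1]$ and all $\psi\in\Dd^+(\overline\O_i\times\R_+)$,
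\begin{equation}\label{eq:lim}
\Ee^\pm_{i,\O_i}(u,\k,\psi)+M_i(\overline u_i-\k)^\pm\int_{\R_+}\psi(0,t)\,dt\ge0.
\end{equation}
\end{definition}

The only result that we use without proof is the classical theorem on the Cauchy problem; see \cite{K70}, \cite[Chapter 6]{Daf} and \cite[Chapter 2]{HR}.

\begin{theorem}[Kruzhkov]\label{thm:K}
Fix $i$, and let $V_0:\R\to[a,b]\subset[0,1]$ be measurable. There is a unique measurable $V:\R\times\R_+\to[0,1]$, called the entropy solution with datum $V_0$, such that $\Ee^\pm_{i,\R}(V,\k,\psi)\ge0$ for all $\k\in[0,1]$ and $\psi\in\Dd^+(\R\times\R_+)$. It is a weak solution of $\partial_tV+\partial_xf_i(V)=0$ with values in $[a,b]$. It lies in $\Cc(\R_+;L^1_{loc}(\R))$, with $V(\cdot,0)=V_0$ and $\TV(V(\cdot,t))\le\TV(V_0)$. Two entropy solutions satisfy
\begin{equation}\label{eq:contr}
\int_{-R}^R|V-\tilde V|(x,t)\,dx\le\int_{-R-Mt}^{R+Mt}|V_0-\tilde V_0|\,dx,\qquad t\ge0,\quad 0<R\le\infty.
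\end{equation}
\end{theorem}

We shall prove the following. Solutions of \eqref{Pe} are the bounded flux solutions of \cite{Can10}, recalled in Definition~\ref{def:bf}.

\begin{theorem}\label{thm:main}
Assume {\bf (H1)}, and let $u_0$ be large.
\begin{enumerate}
\item[(a)] Problem \eqref{Plim} has a unique solution $u$. In $\O_i$, it coincides with the entropy solution $V_i$ of $\partial_tV+\partial_xf_i(V)=0$ on $\R$ whose datum is $u_0$ in $\O_i$ and $\overline u_i$ elsewhere. Moreover, $V_i=\overline u_i$ outside $\O_i$ at all times.
\end{enumerate}
Let $\ue$ be bounded flux solutions to \eqref{Pe} with large data $u_0^\eps$, and let $T>0$.
\begin{enumerate}
\item[(b)] If $\TV(u_0)<\infty$, then for $0<R\le\infty$,
\begin{equation}\label{eq:rate}
\int_{-R}^R|\ue-u|(x,T)\,dx\le\int_{-R-MT}^{R+MT}|u_0^\eps-u_0|\,dx+4\big(\TV(u_0)+6\big)\sqrt{L\eps T}.
\end{equation}
\item[(c)] If $u_0^\eps\to u_0$ in $L^1_{loc}(\R)$ as $\eps\to0$, then $\ue\to u$ in $\Cc([0,T];L^1_{loc}(\R))$. If in addition $1-u_0\in L^1(\R)$ and $\|u_0^\eps-u_0\|_{L^1(\R)}\to0$, then
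$$
\sup_{0\le t\le T}\|\ue(\cdot,t)-u(\cdot,t)\|_{L^r(\R)}\to0\qquad\text{for all }r\in[1,\infty).
$$
\end{enumerate}
\end{theorem}

The main theorem of \cite{Can10} (Theorem~3.6 there) asserts convergence in $L^p((0,T);L^r(\R))$, $1\le p,r<\infty$, when $u_0^\eps=u_0$ is \emph{prepared}. Prepared data are large and satisfy $1-u_0\in L^1(\R)$, so that theorem is contained in (a) and (c). Two of its hypotheses are not needed here: that $u_0$ lie between two particular steady states of \eqref{Pe}, and a H\"older-type lower bound on $f_1\circ\varphi_1^{-1}-q$, called (H2) in \cite{Can10}.

\subsection{the non-classical shock and oil-trapping}
If $u_0=\overline u_i$ in $\O_i$, both $V_i$ are constant, so the jump from $1$ down to $u_2^\star$ is stationary. When $f_1=f_2$, this jump violates Oleinik's condition, because the graph of the flux lies above the chord. For any large datum, $V_i$ is a weak solution whose flux equals $q$ outside $\O_i$. Hence oil crosses the interface exactly at the rate $q$, and it is completely trapped if $q=0$.

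\subsection{earlier proofs and the present one}
The proof in \cite{Can10} constructs steady sub- and super-solutions, and uses the comparison principle for \eqref{Pe} to fix $\ue$ near the interface. An energy estimate and weak compactness then give a measure-valued solution of \eqref{Plim}. This is identified by the uniqueness theory for boundary value problems \cite{Otto96,Vov02}.

Andreianov and Canc\`es \cite{AC13} later treated general capillary pressure curves for bell-shaped fluxes, and identified the limit through the connections of \cite{AMV05}; see also \cite{AC15}. That approach passes to the limit in a Kato inequality between $\ue$ and steady profiles. It concludes by the uniqueness theory for discontinuous fluxes \cite{AKR11}, which rests on strong trace theorems \cite{Pan07}.

We use no steady profile, no comparison principle for \eqref{Pe}, no energy estimate, no compactness, and no hyperbolic trace or boundary theory. Instead we follow one function of time, the defect $d(t)=q-F(0,t)$. The transmission condition gives $d\ge0$, and shows that extending $\ue|_{\O_i}$ by $\overline u_i$ creates an entropy source no larger than $d$. A mass balance gives $\int_0^Td\,dt=O(\sqrt\eps)$. Kuznetsov's estimate on the line finishes the proof.

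Several ingredients come from earlier work. The capillary barrier is viewed as a bound on the flux in \cite{AC13}; for such constraints, see \cite{AGS10,CG07}. Replacing a wall by a full or empty half-line is a familiar device in traffic and sedimentation models, and zero-flux problems are studied in \cite{BFK07}. The sign argument of Lemma~\ref{lem:sign} is akin to one in the uniqueness proof of \cite{Can09}. Lemma~\ref{lem:int} is an easy case of Carrillo's inequalities \cite{Car99}. Section~\ref{sec:rate} follows Kuznetsov \cite{Kuz76}, with the viscous term treated in the spirit of \cite{BP98}. Our contribution is to perform the extension at fixed $\eps$ and to control its cost by $d$.

\subsection{organization of the paper}
Section~\ref{sec:approx} deals with a fixed $\eps$: it extends the solution and bounds the defect. Section~\ref{sec:conv} proves the three parts of Theorem~\ref{thm:main} in turn.

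Throughout, $\rho$ is a smooth even probability density supported in $[-1,1]$, nonincreasing on $[0,1]$, with $\rho(0)=1$. We set $\rho_h=h^{-1}\rho(\cdot/h)$, so that $\|\rho_h'\|_{L^1}=2/h$.

\section{The approximate problem}\label{sec:approx}

\subsection{bounded flux solutions}

\begin{definition}[bounded flux solution to \eqref{Pe}]\label{def:bf}
A measurable $\ue:\R\times\R_+\to[0,1]$ is a bounded flux solution if
\begin{enumerate}
\item $\partial_x\varphi_i(\ue)\in L^\infty(\O_i\times\R_+)$ for $i=1,2$;
\item the traces $u_1=\ue(0^-,\cdot)$ and $u_2=\ue(0^+,\cdot)$ satisfy $(1-u_1)u_2=0$ a.e.;
\item with $F$ as in \eqref{Pe}, for all $\psi\in\Dd(\R\times\R_+)$,
$$
\int_{\R_+}\!\int_\R(\ue\partial_t\psi+F\partial_x\psi)\,dxdt+\int_\R u_0^\eps\,\psi(\cdot,0)\,dx=0.
$$
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{Can10} without an $L^2$ condition that we do not need. (The indices in item 2 are interchanged there by a misprint; the transmission condition of that paper is the one in \eqref{Pe}.) Existence for regular compatible data is treated in \cite{Can09,Can10}. Our arguments apply to any such solution.

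We record two consequences of the definition. First, since $\varphi_i^{-1}$ is uniformly continuous, the functions $\ue(\cdot,t)$ have a common modulus of continuity on $\O_i$. Their averages against test functions of $x$ are Lipschitz in $t$, because $F$ is bounded. Hence $\ue|_{\O_i}$ has a continuous representative on $\overline\O_i\times\R_+$, equal to $u_0^\eps$ at $t=0$.

Second, for $\theta\in\Dd((0,\infty))$, the function $x\mapsto\int F\theta\,dt$ has the bounded derivative $\int\ue\theta'dt$ on all of $\R$. Since $F$ is bounded, there is therefore $j\in L^\infty(\R_+)$ such that, after changing $F$ on a null set,
\begin{equation}\label{eq:j}
F(x,\cdot)\rightharpoonup j\quad\text{weak-$\star$ in }L^\infty(\R_+)\text{ as }x\to0\text{ from either side}.
\end{equation}
The \emph{defect} is $d=q-j$.

\begin{lemma}\label{lem:sign}
One has $d\ge0$ a.e., and $j\le0$ a.e. on $\{u_1<1\}$.
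\end{lemma}
\begin{proof}
For $h>0$,
$$
\frac1h\int_{-h}^0\big(F-f_1(\ue)\big)dx=\frac\eps h\Big(\varphi_1(\ue(-h,\cdot))-\varphi_1(u_1)\Big).
$$
The right side is nonpositive on $\{u_1=1\}$, and the left side tends weak-$\star$ to $j-f_1(u_1)$ as $h\to0$. So $j\le f_1(1)=q$ a.e. on $\{u_1=1\}$. Averaging over $(0,h)$ gives in the same way $j\le f_2(0)=0\le q$ a.e. on $\{u_2=0\}$. This set contains $\{u_1<1\}$ up to a null set.
\end{proof}

\begin{lemma}\label{lem:int}
For $\k\in(0,1)$,
$$
\partial_t|\ue-\k|+\partial_x\big[\sgn(\ue-\k)(F-f_i(\k))\big]\le0\quad\text{in }\Dd'(\O_i\times(0,\infty)).
$$
\end{lemma}
\begin{proof}
Let $S=\rho_h*|\cdot-\k|$ with $h<\min(\k,1-\k)$, so that $S''=2\rho_h(\cdot-\k)$ is compactly supported in $(0,1)$. Let $u^n,F^n$ be the convolutions in $x$ of $\ue,F$ with $\rho_{1/n}$. Near a given compact subset of $\O_i\times(0,\infty)$, for large $n$, the function $u^n$ is Lipschitz and $\partial_tu^n+\partial_xF^n=0$. Thus
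$$
\partial_tS(u^n)+\partial_x\big[S'(u^n)F^n\big]=S''(u^n)\,\partial_xu^n\,F^n.
$$
Since $u^n\to\ue$ locally uniformly, the right side vanishes for large $n$ unless $\ue$ is at least a fixed distance from $0$ and $1$. Near such points $\partial_x\ue=\partial_x\varphi_i(\ue)/\varphi_i'(\ue)$ is bounded. Dominated convergence gives
$$
\partial_tS(\ue)+\partial_x\big[S'(\ue)F\big]
=S''(\ue)\big(f_i(\ue)\partial_x\ue-\eps\varphi_i'(\ue)|\partial_x\ue|^2\big)
\le\partial_x\int_\k^{\ue}S''(s)f_i(s)\,ds.
$$
As $h\to0$, the functions $S(\ue)$, $S'(\ue)$ and the last integral converge boundedly to $|\ue-\k|$, $\sgn(\ue-\k)$ and $\sgn(\ue-\k)f_i(\k)$.
\end{proof}

\subsection{extension to the whole line}
For $i=1,2$, define on $\R\times\R_+$
$$
(v_i,F_i,p_i)=\begin{cases}(\ue,\ F,\ \varphi_i(\ue))&\text{if }x\in\O_i,\\[2pt]
(\overline u_i,\ q,\ \varphi_i(u_i(t)))&\text{otherwise}.\end{cases}
$$
The function $v_i$ may jump at $x=0$. However, $p_i$ is Lipschitz in $x$ on $\R$, with $0\le p_i\le L$, and $F_i=f_i(v_i)-\eps\partial_xp_i$. Consequently
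\begin{equation}\label{eq:Q}
Q_i^\k:=\sgn(v_i-\k)\big(F_i-f_i(\k)\big)=\Phi_i(v_i,\k)-\eps\partial_x|p_i-\varphi_i(\k)|.
\end{equation}
Let $\delta_0$ be the Dirac mass at $x=0$.

\begin{proposition}\label{prop:ext}
In $\Dd'(\R\times(0,\infty))$, for $i=1,2$ and all $\k\in[0,1]$,
\begin{align}
\partial_tv_1+\partial_xF_1&=d(t)\,\delta_0,\label{eq:mass}\\
\partial_t|v_i-\k|+\partial_xQ_i^\k&\le d(t)\,\delta_0.\label{eq:ent}
\end{align}
\end{proposition}
\begin{proof}
Suppose that $A,B$ are bounded, that $\partial_tA+\partial_xB\le0$ for $x\ne0$, and that $B(x,\cdot)$ has weak-$\star$ limits $B_\pm$ as $x\to0^\pm$. Multiplying test functions by $\min(1,|x|/h)$ and letting $h\to0$ gives
$$
\partial_tA+\partial_xB\le(B_+-B_-)\,\delta_0.
$$
The same holds with equalities, so \eqref{eq:mass} follows from \eqref{eq:j}.

By \eqref{eq:Q}, the left side of \eqref{eq:ent} is a distribution depending continuously on $\k$. We may thus discard countably many $\k$, and assume that $0<\k<1$ and $u_i(t)\ne\k$ for a.e.\ $t$. Then $\sgn(\ue(x,\cdot)-\k)\to\sgn(u_i-\k)$ a.e.\ as $x\to0$ in $\O_i$. By \eqref{eq:j}, the weak-$\star$ limit of $Q_i^\k$ from $\O_i$ is $\sgn(u_i-\k)(j-f_i(\k))$. In view of Lemma~\ref{lem:int}, it remains to check that the jump of $Q_i^\k$ at $x=0$ is at most $d$.

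For $i=1$ the jump is
$$
q-f_1(\k)-\sgn(u_1-\k)\big(j-f_1(\k)\big)=
\begin{cases}d&\text{if }u_1>\k,\\ d+2\big(j-f_1(\k)\big)&\text{if }u_1<\k.\end{cases}
$$
In the second case $j\le0\le f_1(\k)$ by Lemma~\ref{lem:sign}.

For $i=2$, {\bf (H1)} gives $Q_2^\k=|q-f_2(\k)|$ for $x<0$. The jump is therefore at most
$$
|j-f_2(\k)|-|q-f_2(\k)|\le|j-q|=d,
$$
again by Lemma~\ref{lem:sign}.
\end{proof}

\subsection{an $L^1(0,T)$ estimate on the defect}
All the functions in \eqref{eq:mass} and \eqref{eq:ent} are bounded, so these relations may be integrated against the weights $e^{-|x|/h}$.

\begin{proposition}\label{prop:d}
If $u_0^\eps$ is large, then $\displaystyle\int_0^Td(t)\,dt\le2\sqrt{L\eps T}$ for all $T>0$.
\end{proposition}
\begin{proof}
We first show that $v_1\ge u_1^\star$. Set $w=(v_1-u_1^\star)^-$ and $z=(p_1-\varphi_1(u_1^\star))^-$. Subtract \eqref{eq:mass} from \eqref{eq:ent}, with $i=1$ and $\k=u_1^\star$. The sources cancel, leaving
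$$
\partial_tw+\partial_x\big[\Phi_{1-}(v_1,u_1^\star)-\eps\partial_xz\big]\le0.
$$
Both $w$ and the bracket vanish for $x>0$. For $x<0$ we have $\Phi_{1-}(v_1,u_1^\star)\le Mw$ and $0\le z\le Lw$. Integrating against $e^{-|x|}$, and then by parts, we find
$$
\frac{\rm d}{{\rm d}t}\int_{\O_1}we^xdx\le\int_{\O_1}(Mw+\eps z)e^xdx-\eps z(0,t)\le(M+\eps L)\int_{\O_1}we^xdx.
$$
As $w(\cdot,0)=0$, Gronwall's lemma gives $w=0$.

Hence $f_1(v_1)\ge q$, that is, $q-F_1\le\eps\partial_xp_1$. Replace $F_1$ by $F_1-q$ in \eqref{eq:mass} and integrate against $e^{-|x|/h}$:
\begin{align*}
\int_0^Td(t)\,dt&=\int_{\O_1}\big(\ue(\cdot,T)-u_0^\eps\big)e^{x/h}dx+\frac1h\int_0^T\!\!\int_{\O_1}(q-F_1)e^{x/h}dxdt\\
&\le h+\frac\eps h\int_0^T\!\!\int_{\O_1}\partial_xp_1\,e^{x/h}dxdt
\ \le\ h+\frac\eps h\int_0^Tp_1(0,t)\,dt\ \le\ h+\frac{L\eps T}h.
\end{align*}
Choose $h=\sqrt{L\eps T}$.
\end{proof}

\section{Convergence}\label{sec:conv}

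\subsection{the limit problem as two Cauchy problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Definition~\ref{def:lim} does not couple the two half-lines. We treat $\O_2$, and write $f,\overline u,V$ for $f_2,\overline u_2,V_2$. We only use that $\overline u$ is the lower end of the interval of admissible values, and that $f\ge f(\overline u)=q$ on this interval. The case of $\O_1$ reduces to this situation on replacing $u(x,t)$ by $1-u(-x,t)$ and $f_1(s)$ by $f_1(1-s)$, which exchanges the two signs in \eqref{eq:lim}.

\smallskip
\emph{Existence.} Theorem~\ref{thm:K} gives $\overline u\le V\le1$, so $0\le f(V)-q\le M(V-\overline u)$. The weight $\zeta(x)=x^-e^x$ satisfies $\zeta'\le\zeta$. Therefore
$$
\frac{\rm d}{{\rm d}t}\int_\R(V-\overline u)\zeta\,dx=\int_\R(f(V)-q)\zeta'dx\le M\int_\R(V-\overline u)\zeta\,dx.
$$
The integral vanishes at $t=0$, hence $V=\overline u$ for $x<0$ at all times. It follows that
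$$
0\le\Ee^\pm_{2,\R}(V,\k,\psi)=\Ee^\pm_{2,\O_2}(V,\k,\psi)+\Phi_{2\pm}(\overline u,\k)\int_{\R_+}\psi(0,t)\,dt.
$$
Since $\Phi_{2\pm}(\overline u,\k)\le M_2(\overline u-\k)^\pm$, this implies \eqref{eq:lim}.

\smallskip
\emph{Uniqueness.} Let $u$ be a solution, and let $v$ be its restriction to $\O_2$, extended by $\overline u$ together with its datum. For $\k\ge\overline u$, the inequality \eqref{eq:lim} with sign $+$ has no boundary term, and reads
\begin{equation}\label{eq:plus}
\Ee^+_{2,\R}(v,\k,\psi)\ge0\qquad\text{for all }\psi\in\Dd^+(\R\times\R_+).
\end{equation}
For $\k=\overline u$ this says that
$$
W(\psi):=\int_{\R_+}\!\int_{\O_2}\Big((u-\overline u)\partial_t\psi+(f(u)-q)\partial_x\psi\Big)dxdt+\int_{\O_2}(u_0-\overline u)\psi(\cdot,0)\,dx\ge0.
$$
On the other hand, \eqref{eq:lim} with sign $-$ and $\k=1$ gives $W(\psi\chi_h)\le0$, where $\chi_h(x)=\min(1,x^+/h)$. Dropping the nonnegative term $(f(u)-q)\psi\chi_h'$ and letting $h\to0$ yields $W(\psi)\le0$.

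So $W=0$, which means that $v$ is a weak solution of the Cauchy problem on $\R$. Then \eqref{eq:plus} also holds for $\k<\overline u$, where its left side is $W(\psi)$. Moreover $\Ee^+_{2,\R}-\Ee^-_{2,\R}=W=0$ for every $\k$. Thus $v$ is an entropy solution, and $v=V$ by Theorem~\ref{thm:K}.
\end{proof}

\subsection{an error estimate}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $i$ and drop it from the notation. Let $B=\TV(V(\cdot,0))$, and for $h>0$ set
$$
E(y,t)=\int_\R\rho_h(x-y)\,|v(x,t)-V(y,t)|\,dx,\qquad
G(y,t)=\int_\R\rho_h(x-y)\,\Phi\big(v(x,t),V(y,t)\big)dx.
$$
Then $|G|\le ME$. For any bounded interval $I$ and any $t$,
\begin{equation}\label{eq:shift}
\left|\int_IE(y,t)\,dy-\int_I|v-V|(x,t)\,dx\right|\le(B+1)h.
\end{equation}
Indeed, write $x=y+\xi$ with $|\xi|\le h$. Replacing $V(y,t)$ by $V(y+\xi,t)$ costs at most $Bh$, and translating $I$ by $\xi$ costs at most $h$.

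We now double the variables. Write \eqref{eq:ent}, in the form given by \eqref{eq:Q}, in the variables $(x,t)$ with $\k=V(y,s)$. Write $\partial_s|V-\k|+\partial_y\Phi(V,\k)\le0$ in the variables $(y,s)$ with $\k=v(x,t)$. Test both with $\psi(y,t)\rho_h(x-y)\rho_\tau(t-s)$, where $\psi\in\Dd^+(\R\times(0,\infty))$ and $\tau$ is small. Integrate in the remaining variables and add. The terms containing first derivatives of the mollifiers cancel. Letting $\tau\to0$ gives, in $\Dd'(\R\times(0,\infty))$,
\begin{equation}\label{eq:double}
\partial_tE+\partial_yG\le d(t)\rho_h(y)+\eps\int_\R\rho_h''(x-y)\,\big|p(x,t)-\varphi(V(y,t))\big|\,dx.
\end{equation}

Let $R<\infty$ and $I_t=\{y:|y|<R+M(T-t)\}$ for $0\le t\le T$. Let $\mu_t$ be the measure $|\partial_yV(\cdot,t)|$ plus a unit mass at each end of $I_t$; its total mass is at most $B+2$. For every $x$, the derivative of
$$
y\mapsto\mathbf 1_{I_t}(y)\,\big|p(x,t)-\varphi(V(y,t))\big|
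$$
is a measure bounded in absolute value by $L\mu_t$. After one integration by parts in $y$, the integral over $I_t$ of the right side of \eqref{eq:double} is therefore at most
$$
d(t)+\eps L\int_\R\!\int_\R|\rho_h'(x-y)|\,dx\,\mu_t(dy)\le d(t)+\frac{2(B+2)L\eps}h.
$$

Integrate \eqref{eq:double} over the trapezoid $\{0<t<T,\ y\in I_t\}$. The lateral terms have the favourable sign because $|G|\le ME$. Using \eqref{eq:shift} at $t=0$ and $t=T$, and Proposition~\ref{prop:d}, we obtain
$$
\int_{I_T}|v-V|(x,T)\,dx\le\int_{I_0}|v-V|(x,0)\,dx+2(B+1)h+\frac{2(B+2)L\eps T}h+2\sqrt{L\eps T}.
$$
For $h=\sqrt{L\eps T}$ the last three terms add up to $4(B+2)\sqrt{L\eps T}$.

By part (a), $v_i-V_i$ equals $\ue-u$ in $\O_i$ and vanishes elsewhere. The two values of $B$ have sum at most $\TV(u_0)+2$. Summing over $i$ gives \eqref{eq:rate}, and the case $R=\infty$ follows by monotone convergence.
\end{proof}

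\subsection{data of unbounded variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take $R<\infty$ for the first assertion and $R=\infty$ for the second, and let $I=(-R-MT,R+MT)$. Given $\eta>0$, choose a large step function $\tilde u_0$, equal to $1$ outside a bounded set, with $\|u_0-\tilde u_0\|_{L^1(I)}\le\eta$. For $R=\infty$ this is possible because $1-u_0\in L^1(\R)$.

Let $\tilde u$ solve \eqref{Plim} with datum $\tilde u_0$. By part (a) and \eqref{eq:contr}, $\|(u-\tilde u)(\cdot,t)\|_{L^1(-R,R)}\le\eta$ for $t\le T$. Applying part (b) to $\ue$ and $\tilde u$, we get
$$
\sup_{0\le t\le T}\|(\ue-u)(\cdot,t)\|_{L^1(-R,R)}\le\|u_0^\eps-u_0\|_{L^1(I)}+2\eta+4\big(\TV(\tilde u_0)+6\big)\sqrt{L\eps T}.
$$
Let $\eps\to0$, then $\eta\to0$. Convergence in $L^r$ follows from $|\ue-u|\le1$.
\end{proof}

\section{Conclusion}
For large data, the transmission condition prevents the oil flux at the interface from exceeding $q$, while the convective flux arriving from the left is at least $q$. The interface flux is thus within $2\sqrt{L\eps T}$ of $q$ in $L^1(0,T)$, and the two rocks decouple without any description of the boundary layer. Largeness is essential to this mechanism. The regime $u_0\le u_i^\star$, in which the rocks remain coupled and the limit is the optimal entropy solution, is the subject of a separate result \cite[Section~4]{Can10} that we have not revisited.

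\end{document}
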